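\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Wait}{\mathsf{Wait}}
\newcommand{\Goal}{\mathsf{Goal}}
\newcommand{\Gar}{\mathsf{Gar}}
\newcommand{\gar}{\mathit{gar}}
\newcommand{\tp}{\mathrm{type}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\nm}{\mathrm{name}}

\begin{document}
\title{Tight Symbolic Bounds for Separated GR($k$) Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a \emph{Separated GR($k$)} game, the environment and the system move on two independent graphs, and the system must satisfy $k$ implications from liveness assumptions on the inputs to liveness guarantees on the outputs. Amram et al.\ introduced these games for the synthesis of adapters. For a specification $\varphi$ and $N$ states, they solved realizability in $O(|\varphi|+N)$ and synthesis in $O(|\varphi|N)$ symbolic operations. We solve both problems in $O(|\varphi|+\sqrt N)$ symbolic operations for every $k$, and in $O(|\varphi|+\log N)$ operations for $k\le2$. We then prove matching lower bounds, the first already for $k=3$, for all algorithms that use a fixed number of copies of the input and output variables and treat each copy as a unit. This class contains both the earlier realizability algorithm and ours.
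\end{abstract}

\section{Introduction}

An adapter lets an existing component, the \emph{Adaptee}, stand in for another one, the \emph{Target}. Amram, Bansal, Fried, Tabajara, Vardi and Weiss~\cite{ABF} showed how to obtain adapters by reactive synthesis. The environment produces a run of the Target, the system produces a run of the Adaptee, and a temporal formula says when the two runs match. For instance, for two devices with three modes each, one may require that every mode used infinitely often by the Target is used infinitely often by the Adaptee:
\begin{equation}\label{eq:three}
\bigwedge_{l=1}^{3}\bigl(\GF(a_l)\rightarrow\GF(g_l)\bigr).
\end{equation}

The resulting games are called \emph{Separated GR($k$) games}. The main theorem of~\cite{ABF} (Theorem~4 there) decides their realizability in $O(|\varphi|+N)$ symbolic operations and synthesizes a controller in $O(|\varphi|N)$ symbolic operations. Here $\varphi$ is the winning condition and $N=N_\I N_\O$, where $N_\I$ and $N_\O$ are the numbers of input and output states. To our knowledge these are still the best bounds known. They come from a reduction to a weak B\"uchi game, whose strongly connected components (SCCs) are processed one layer at a time. There can be $\Omega(N)$ layers, so a faster computation of reachability does not suffice to improve them.

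We show that realizability and synthesis can both be solved in
\[
O(|\varphi|+\log N+h)
\]
symbolic operations, where $h$ is the \emph{smaller} of the heights of the two players' SCC orders. Since $h\le\min(N_\I,N_\O)\le\sqrt N$, this is always $O(|\varphi|+\sqrt N)$. Thus the dependence on the state space drops to its square root, and the cost of the specification in synthesis becomes additive. The controller needs only a counter over the guarantees, as in~\cite{ABF}.

The algorithm rests on what we call the \emph{joint progress property}. We express the winning region by two fixed points, computed one after the other, and show that every iteration that changes either of them uses up an SCC of \emph{both} players. For synthesis, we compute the routes to all targets simultaneously, by a doubling procedure that compares distances. When $k\le 2$ the same procedure replaces the fixed points, and the term $h$ disappears.

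Finally, we show that these bounds are optimal for \emph{relational} algorithms. These compute with relations of bounded arity on states and do not inspect the bits that encode a state. For such algorithms, the worst-case number of operations is
\[
\Theta(|\varphi|+\log N)\ \text{ if } k\le2,\qquad
\Theta\bigl(|\varphi|+\log N+\min(N_\I,N_\O)\bigr)\ \text{ if } k\ge3.
\]
In particular, the fixed condition~\eqref{eq:three} already requires $\Omega(\sqrt N)$ operations.

Sections~\ref{sec:prelim} and~\ref{sec:games} define the cost model and the games. Section~\ref{sec:overview} outlines the algorithm and proves the joint progress property. Section~\ref{sec:alg} proves the upper bounds (Theorem~\ref{thm:main}), and Section~\ref{sec:lower} the lower bounds (Theorem~\ref{thm:lower}). Related work and conclusions are in Sections~\ref{sec:related} and~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

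\subsubsection{General Definitions.}
Let $\I$ and $\O$ be disjoint nonempty sets of Boolean variables. An \emph{input state} is an assignment to $\I$, and an \emph{output state} is an assignment to $\O$. Put $N_\I=2^{|\I|}$, $N_\O=2^{|\O|}$ and $N=N_\I N_\O$. We identify an assertion (a Boolean formula) with the set or relation it defines. The temporal formula $\GF(a)$ says that the assertion $a$ holds infinitely often.

\subsubsection{Graphs.}
In a finite directed graph, write $x\preceq y$ if there is a path, possibly with no edges, from $x$ to $y$. Paths may repeat vertices. Write $x\sim y$ if $x\preceq y\preceq x$, and $x\prec y$ if $x\preceq y$ and $x\not\sim y$. The $\sim$-class $[x]$ is the SCC of $x$. The \emph{height} of the graph is the largest number of vertices in a $\prec$-chain.

A vertex $x$ is \emph{recurrent}, written $\Rec(x)$, if it lies on a cycle, which may be a self-loop. Otherwise it is \emph{transient}, and then $x\prec y$ for every successor $y$. Every infinite path eventually stays in one SCC, whose vertices are recurrent.

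\subsubsection{Symbolic Algorithms.}
Sets and relations are represented by BDDs~\cite{Bryant} over copies of the variables. As in~\cite{ABF}, the cost of an algorithm is its number of \emph{symbolic operations}. These are the unary and binary Boolean connectives, quantification over a set of variables, renaming of variables, and testing whether a BDD is $\mathit{false}$.

\begin{definition}\label{def:rel}
A deterministic symbolic algorithm is \emph{$c$-relational} if:
\begin{itemize}
\item It uses $c$ copies of $\I$, $c$ copies of $\O$, and any number of auxiliary variables.
\item It starts from the given BDDs, the constants, the auxiliary variables, and the equalities between two copies of $\I$ or two copies of $\O$.
\item Each quantification covers each copy entirely or not at all.
\item Each renaming permutes the copies of $\I$, the copies of $\O$, and the auxiliary variables, each among themselves.
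\item It learns about the contents of the given BDDs only through its tests.
\end{itemize}
\end{definition}

The realizability algorithm of~\cite{ABF}, which builds the binary reachability relation and then computes fixed points, is of this kind.

\section{Separated GR($k$) Games}\label{sec:games}

\begin{definition}[\cite{ABF}]
A \emph{Separated GR($k$) game} consists of a graph $G_\I$ on the input states with edge relation $\rho_\I$ and initial states $\theta_\I$, a graph $G_\O$ on the output states with edge relation $\rho_\O$ and initial states $\theta_\O$, and a condition
\[
\varphi=\bigwedge_{l=1}^k\Bigl(\bigwedge_{j=1}^{n_l}\GF(a_{l,j})\rightarrow\bigwedge_{j=1}^{m_l}\GF(g_{l,j})\Bigr).
\]
Every state has a successor. The \emph{assumptions} $a_{l,j}$ are assertions over $\I$, and the \emph{guarantees} $g_{l,j}$ are assertions over $\O$.
\end{definition}

All these assertions are given as BDDs. We take $n_l,m_l\ge1$ and put $|\varphi|=\sum_l(n_l+m_l)$, which is at most the length of $\varphi$. Throughout, $h$ is the minimum of the heights of $G_\I$ and $G_\O$.

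In a round from $(i,o)$, the environment picks a successor $i'$ of $i$, and then the system picks a successor $o'$ of $o$. The system wins an infinite play if it satisfies $\varphi$. Its \emph{winning region} is the set of pairs from which it has a winning strategy. The game is \emph{realizable} if for every $i\in\theta_\I$ there is $o\in\theta_\O$ with $(i,o)$ in the winning region. In the \emph{synthesis} problem we must decide realizability and, if the game is realizable, also output BDDs for the initial choices and moves of a finite-memory controller. The controller must always offer a move along its own plays, and all of these plays must be winning.

We use the acceptance criterion for SCCs from~\cite{ABF}, in the following form. For a recurrent input state $p$ and a recurrent output state $q$, let
\begin{align*}
\tp(p)&=\{l:\text{each } a_{l,j}\text{ holds somewhere in }[p]\},\\
\tp(q)&=\{l:\text{each } g_{l,j}\text{ holds somewhere in }[q]\}.
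\end{align*}
Let $\Acc(p,q)$ hold if $p$ and $q$ are recurrent and $\tp(p)\subseteq\tp(q)$.

\begin{lemma}\label{lem:acc}
Consider a play whose inputs eventually stay in $[p]$ and whose outputs eventually stay in $[q]$.
\begin{enumerate}
\item[(a)] If $\Acc(p,q)$ holds and each guarantee that holds somewhere in $[q]$ holds infinitely often, then the play satisfies $\varphi$.
\item[(b)] If $\Acc(p,q)$ fails and each state of $[p]$ is visited infinitely often, then the play violates $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), if the premise of the $l$th implication holds, then $l\in\tp(p)\subseteq\tp(q)$, so its conclusion holds. In (b), the $l$th implication fails for any $l\in\tp(p)\setminus\tp(q)$.\qed
\end{proof}

\section{Overview for Solving Separated GR($k$) Games}\label{sec:overview}

\subsection{Algorithm Overview and Intuition}\label{sec:defs}

A player at a recurrent state can wait in its SCC until the opponent has committed to a move. Between recurrent states we may therefore treat a whole path as a single move. For a set $Z\subseteq\Acc$, define
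\[
\Gamma(Z)(i,o):=\forall p\,\bigl(i\preceq p\wedge\Rec(p)\rightarrow\exists q\,(o\preceq q\wedge Z(p,q))\bigr).
\]
The operator $\Gamma$ is monotone in $Z$. By transitivity of $\preceq$,
\begin{equation}\label{eq:delay}
\Gamma(Z)(i,o),\quad i\preceq i',\quad o'\preceq o\quad\Longrightarrow\quad\Gamma(Z)(i',o').
\end{equation}
This is the form that the \emph{delay property} of~\cite{ABF} takes here. The first fixed point $K$ is the limit of the decreasing sequence
\[
K_0:=\Acc,\qquad K_{t+1}:=\Acc\wedge\Gamma(K_t).
\]
By~\eqref{eq:delay}, whether $K_t(p,q)$ holds depends only on $[p]$ and $[q]$. Next put
\[
\Wait(i,q):=\Rec(q)\wedge\Gamma(K)(i,q),\qquad
W_0(i,o):=\exists q\,(o\preceq q\wedge\Wait(i,q)).
\]
Intuitively, $\Wait$ describes the places where the system can safely wait. Note that $K=\Acc\wedge\Wait$.

While both players are at transient states, neither can wait, and the timing of single moves matters. The second fixed point $W$ deals with this phase. It is the limit of the increasing sequence
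\begin{align*}
W_{t+1}(i,o):=W_0(i,o)\vee\Bigl(&\neg\Rec(i)\wedge\neg\Rec(o)\wedge{}\\
&\forall i'\bigl(\rho_\I(i,i')\rightarrow\exists o'\,(\rho_\O(o,o')\wedge W_t(i',o'))\bigr)\Bigr).
\end{align*}
We show in Section~\ref{sec:alg} that $W$ is the winning region.

\subsection{The Joint Progress Property}

Both sequences consist of subsets of a set of $N$ pairs, but they stabilize within $h\le\sqrt N$ steps.

\begin{lemma}\label{lem:progress}
Let $t\ge1$.
\begin{enumerate}
\item[(a)] If $(p,q)\in K_t\setminus K_{t+1}$, there is $(p',q')\in K_{t-1}\setminus K_t$ with $p\prec p'$ and $q\prec q'$.
\item[(b)] If $(i,o)\in W_{t+1}\setminus W_t$, there is $(i',o')\in W_t\setminus W_{t-1}$ with $i\prec i'$ and $o\prec o'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The pair $(p,q)$ lies in $\Gamma(K_{t-1})$ but not in $\Gamma(K_t)$. Choose a recurrent $p'\succeq p$ such that $K_t(p',q'')$ fails for all $q''\succeq q$. Then choose $q'\succeq q$ with $K_{t-1}(p',q')$. Thus $(p',q')\in K_{t-1}\setminus K_t$.

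If $p'\sim p$, then $K_t(p,q)$ gives $K_t(p',q)$, contrary to the choice of $p'$. If $q'\sim q$, then~\eqref{eq:delay} gives $\Gamma(K_{t-1})(p',q')$. Together with $\Acc(p',q')$ this gives $K_t(p',q')$, again a contradiction.

(b) The pair is not in $W_0$, so $i$ and $o$ are transient. As $(i,o)\notin W_t$, some move $i'$ has no reply leading into $W_{t-1}$. As $(i,o)\in W_{t+1}$, this move has a reply $o'$ leading into $W_t$. Transience gives $i\prec i'$ and $o\prec o'$.\qed
\end{proof}

\begin{theorem}[Joint Progress Theorem]\label{thm:progress}
$K=K_h$ and $W=W_h$.
\end{theorem}
\begin{proof}
If $K_t\ne K_{t+1}$ or $W_t\ne W_{t+1}$, then $t$ applications of Lemma~\ref{lem:progress} produce a $\prec$-chain of $t+1$ vertices in each of the two graphs. Hence $t<h$.\qed
\end{proof}

\section{Algorithms for Solving Separated GR($k$) Games}\label{sec:alg}

We first prove that $W$ is the winning region by describing strategies for both players. We then construct the system's strategy symbolically. The proofs of Lemmas~\ref{lem:compare} and~\ref{lem:two} are in Appendix~\ref{app:proofs}.

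\subsection{The Winning Region}

\begin{lemma}\label{lem:env}
The environment wins from every pair outside $\Gamma(K)$, and from every pair outside $W$.
\end{lemma}
\begin{proof}
We show by induction on $t$ that the environment wins from each $(i,o)\notin\Gamma(K_t)$. There is a recurrent $p\succeq i$ such that $K_t(p,q)$ fails for all $q\succeq o$. The environment walks to $p$ and then repeats a closed path through all of $[p]$. If no output $q$ seen during this tour satisfies $\Acc(p,q)$, it wins by Lemma~\ref{lem:acc}(b). For $t=0$ this is the only possibility. Otherwise the play reaches a pair in $\Acc\setminus K_t$. This pair is outside $\Gamma(K_{t-1})$, and the environment switches to the strategy given by induction. It wins because $\varphi$ does not depend on finite prefixes.

For the second claim, note that a pair $(i,o)\in\Gamma(K)$ with a recurrent coordinate lies in $W_0$. Indeed, if $o$ is recurrent then $\Wait(i,o)$ holds. If $i$ is recurrent then $K(i,q)$, and hence $\Wait(i,q)$, holds for some $q\succeq o$. So the first claim covers all pairs outside $W$ that have a recurrent coordinate. From any other pair outside $W$, the fixed-point equation for $W$ gives the environment a move after which every reply stays outside $W$. It plays such moves until a coordinate is recurrent, which must eventually happen.\qed
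\end{proof}

The system's strategy heads for the following targets:
\[
\Goal(i,q):=\Wait(i,q)\wedge(\Rec(i)\rightarrow\Acc(i,q)).
\]
For recurrent $i$ we have $\Goal(i,\cdot)=K(i,\cdot)$.

\begin{lemma}\label{lem:W0}
Suppose that $W_0(i,o)$ holds. Then (a) $W_0(i',o)$ holds for all $i'\succeq i$; (b) $\Goal(i,q)$ holds for some $q\succeq o$; and (c) $W_0(i,o')$ holds for some successor $o'$ of $o$.
\end{lemma}
\begin{proof}
Take $q\succeq o$ with $\Wait(i,q)$. Part (a) follows from~\eqref{eq:delay}. For (b), if $i$ is transient then $\Goal(i,q)$ holds. If $i$ is recurrent, then $\Gamma(K)(i,q)$ gives $q'\succeq q$ with $K(i,q')$. For (c), since $q$ is recurrent there is a path from $o$ to $q$ with at least one edge, and we take its second vertex.\qed
\end{proof}

\paragraph{The strategy $f$.}
List the guarantees as $\gar_0,\dots,\gar_{m-1}$, padding with $\mathit{true}$ so that $m\le2|\varphi|$ is a power of two. The strategy keeps a counter $z$ modulo $m$, initially $0$. Let $\rho^{\sim}$ consist of the edges of $G_\O$ that stay within an SCC. When the current output is $o$ and the environment has just moved to $i$, exactly one of the following rules applies.
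\begin{description}
\item[Travel,] if $\Goal(i,o)$ holds. If some $\rho^\sim$-successor of $o$ is closer to $\gar_z$ than $o$ is, with distances measured in $\rho^\sim$, move to such a successor. Otherwise move to any $\rho^\sim$-successor and increment $z$.
\item[Approach,] if $W_0(i,o)$ holds but $\Goal(i,o)$ fails. Move to a successor that is closer than $o$ to the set $\Goal(i,\cdot)$ in $G_\O$.
\item[Survive,] if $W_0(i,o)$ fails. Move to a successor $o'$ with $W(i,o')$.
\end{description}

\begin{lemma}\label{lem:sys}
In a play that starts in $W$ and follows $f$, a move is always available, and the play satisfies $\varphi$.
\end{lemma}
\begin{proof}
Suppose the play is at $(i_n,o_n)\in W$ and the environment moves to $i_{n+1}$.

If $W_0(i_{n+1},o_n)$ holds, then Travel or Approach applies. Travel offers a move because $o_n$ is then recurrent, and Approach offers one by Lemma~\ref{lem:W0}(b). After either rule the set $\Goal(i_{n+1},\cdot)$ is still reachable, so $(i_{n+1},o_{n+1})\in W_0$.

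If $W_0(i_{n+1},o_n)$ fails, then $(i_n,o_n)\in W\setminus W_0$ by Lemma~\ref{lem:W0}(a). By the fixed-point equation, $o_n$ is transient and Survive offers a move.

So the play continues forever in $W$, and Survive is used only finitely often. From some point on, all inputs lie in one SCC $[p]$, and $\Goal(i_n,\cdot)$ is the fixed set $K(p,\cdot)$, which is a union of SCCs. Approach decreases the distance to this set. Hence the output enters an SCC $[q]$ with $K(p,q)$, after which only Travel is used and the output stays in $[q]$.

While $z$ is unchanged, the distance to $\gar_z$ decreases, so $z$ is incremented infinitely often. It is incremented only when that distance is $0$ or $\infty$. If $\gar_z$ holds somewhere in $[q]$, the distance is finite, so $\gar_z$ holds at that moment. Lemma~\ref{lem:acc}(a) now applies.\qed
\end{proof}

\begin{corollary}\label{cor:W}
$W$ is the winning region of the system.
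\end{corollary}

\subsection{Realizability and Synthesis}

\paragraph{BDD constructions.}
We compute reachability by iterative squaring~\cite{BCM}. In either graph, let $R_0$ be the edge relation and let
\[
R_{j+1}(x,y):=R_j(x,y)\vee\exists u\,(R_j(x,u)\wedge R_j(u,y)).
\]
For $j=\log_2N$ this is reachability by a path with at least one edge. From it we get $\preceq$, $\sim$ and $\Rec$ in $O(1)$ operations. For each assumption or guarantee $b$, the set $\exists y\,(x\sim y\wedge b(y))$ costs $O(1)$ more. So the sets $\{x:l\in\tp(x)\}$ for all $l$, and then $\Acc$, are built in $O(|\varphi|+\log N)$ operations in total.

The rules of $f$ only compare distances, and distances to many targets can be compared at once. For an edge relation $E$, let $\len_E(x)\in\mathbb N\cup\{\infty\}$ be the supremum of the numbers of edges of paths from $x$. For a relation $T(x,z)$, let $\dist_{E,T}(x,z)\in\mathbb N\cup\{\infty\}$ be the distance in $E$ from $x$ to the set $T(\cdot,z)$.

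\begin{lemma}\label{lem:compare}
A $3$-relational algorithm computes each of the following relations in $O(\log N)$ operations.
\begin{enumerate}
\item[(a)] $\{(x,y):\len_E(x)\le\len_{E'}(y)\}$, where each of the given relations $E,E'$ is on the input states or on the output states.
\item[(b)] $\{(x,y,z):\dist_{E,T}(y,z)\le\dist_{E,T}(x,z)\}$, where $E$ and $T$ are given, $E$ is on the output states, and $z$ is an input state or a tuple of auxiliary variables.
\end{enumerate}
\end{lemma}

With at most two implications, the winning region itself reduces to such comparisons.

\begin{lemma}\label{lem:two}
If $k\le2$, a $3$-relational algorithm computes $W$ in $O(|\varphi|+\log N)$ operations. The same holds for $K$, $\Wait$ and $W_0$.
\end{lemma}

\subsubsection{Final Results.}

\begin{theorem}\label{thm:main}
Realizability and synthesis for Separated GR($k$) games can be solved by a $3$-relational algorithm in
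\[
O(|\varphi|+\log N+h)\subseteq O(|\varphi|+\sqrt N)
\]
symbolic operations, with constants independent of $k$. For $k\le2$, $O(|\varphi|+\log N)$ operations suffice. The controller has at most $2|\varphi|$ memory values, and the only auxiliary variables are two copies of this memory.
\end{theorem}
\begin{proof}
We build $\preceq$, $\sim$, $\Rec$ and $\Acc$ in $O(|\varphi|+\log N)$ operations. Each step of the sequences $K_t$ and $W_t$ costs $O(1)$, so by Theorem~\ref{thm:progress} we obtain $K$, $\Wait$, $W_0$ and $W$ in $O(h)$ further operations. For $k\le2$ we use Lemma~\ref{lem:two} instead. By Corollary~\ref{cor:W}, the game is realizable exactly when
\[
\forall i\,\bigl(\theta_\I(i)\rightarrow\exists o\,(\theta_\O(o)\wedge W(i,o))\bigr).
\]

For synthesis, encode $z$ in binary. The relation $\Gar(o,z)$, which says that $o$ satisfies $\gar_z$, is built in $O(m)$ operations by a binary tree of if-then-else steps on the bits of $z$. The relations $z'=z$ and $z'=z+1\bmod m$ take $O(1+\log m)$ operations. Apply Lemma~\ref{lem:compare}(b) twice, to $(\rho^\sim,\Gar)$ with the counter as parameter, and to $(\rho_\O,\Goal)$ with the input state as parameter. The complements of the results give the two notions of ``closer'' used by $f$. The three rules are now expressed in $O(1)$ operations as a BDD $\mathsf{Move}(i,o,z,o',z')$. The initial choices are given by $\theta_\O(o)\wedge W(i,o)$. This controller is winning by Lemma~\ref{lem:sys}.

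No step needs more than three copies of $\I$ or of $\O$. Finally, $h\le\min(N_\I,N_\O)\le\sqrt N$.\qed
\end{proof}

\begin{remark}
A deterministic controller is obtained within the same bounds if operations on single variables are allowed. For each bit $y$ of $o'$ in turn, replace $\mathsf{Move}$ by $\mathsf{Move}\wedge(\neg y\vee\neg\exists o',z'\,(\mathsf{Move}\wedge\neg y))$, and treat the initial choice likewise. This selects the least permitted output in $O(\log N)$ operations.
\end{remark}

\section{Lower Bounds for Separated GR($k$) Games}\label{sec:lower}

Fix $c$. View a game as a structure with two sorts, input states and output states, whose relations are the given BDDs. A \emph{$c$-formula} is a first-order formula over this structure with at most $c$ variables of each sort. Its \emph{rank} is its nesting depth of quantifiers. Two games with the same variables and the same numbers $k,n_l,m_l$ are \emph{$t$-equivalent} if they satisfy the same $c$-sentences of rank at most $t$.

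\begin{lemma}\label{lem:logic}
If two $t$-equivalent games differ in realizability, then every $c$-relational algorithm for realizability performs more than $t/(2c)$ operations on each of them.
\end{lemma}
\begin{proof}
Run the algorithm on both games. We claim that for $n\le t/(2c)$ the first $n$ operations and test outcomes coincide. We also claim that every BDD built so far is, for each value of the auxiliary variables, defined in both games by the same $c$-formula of rank at most $2cn$.

Both claims follow by induction on $n$. Connectives and renamings do not increase the rank. Neither does quantification over auxiliary variables, which is a finite conjunction or disjunction. One operation quantifies at most $2c$ copies. A test evaluates a sentence obtained by quantifying all variables, so as the $n$th operation it has rank at most $2cn\le t$, and the same outcome in both games.

An algorithm that stopped this early would give the same answer on both games.\qed
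\end{proof}

\subsection{Hard Games with Three Implications}

We use parity gadgets in the style of Cai, F\"urer and Immerman~\cite{CFI}, placed on a simple explicit variant of the layered expanders of Grohe, Lichter and Neuen~\cite{GLN}. The extra difficulty here is that the system may wait or run ahead. We keep it in step with the environment by giving each gadget a name, spelled with three colors.

\paragraph{Nodes.}
Let $d\ge c$ be a prime and let $L\ge1$. A \emph{node} is a triple $v=(t,\xi,\eta)$ with \emph{level} $t\in\{0,\dots,L\}$ and $\xi,\eta\in\mathbb F_d$. Its set of children is
\[
\ch(v)=\{(t-1,x,\xi x+\eta):x\in\mathbb F_d\}\quad\text{if }t\ge1,
\]
and is empty if $t=0$. Put $B(v)=\{v\}\cup\ch(v)$ and $v_0=(L,0,0)$. Then
\begin{equation}\label{eq:lines}
|B(u)\cap B(v)|\le1\qquad\text{for }u\ne v.
\end{equation}
For equal levels this holds because distinct lines share at most one point. If $u$ has the lower level, the intersection is contained in $\{u\}$.

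\paragraph{Names.}
There are $M=(L+1)d^2$ nodes. Let $\lambda$ be least with $2^{\lambda-1}\ge M$. A \emph{word} is a nonempty string over $\{1,2,3\}$ of length at most $\lambda$ in which adjacent letters differ. There are $3(2^\lambda-1)<12M$ words. Give each node $v$ its own word $\nm(v)$ of length $\lambda$ beginning with $3$.

\paragraph{Graphs.}
Each of $G_\I$ and $G_\O$ contains a copy of every word. A word of length at least two has an edge to the word obtained by deleting its first letter. In addition:
\begin{itemize}
\item $G_\I$ contains every node $v$, with edges to its children and to $\nm(v)$.
\item $G_\O$ contains a state $(v,\alpha)$ for every node $v$ and every $\alpha:\ch(v)\to\mathbb F_2$. We say that this state lies \emph{over} $v$, and write $|\alpha|\in\mathbb F_2$ for the sum of the values of $\alpha$. It has an edge to $\nm(v)$, and an edge to $(u,\beta)$ whenever $u\in\ch(v)$ and $|\beta|=\alpha(u)$.
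\end{itemize}
The \emph{color} of a word is its first letter. A node, and each state over it, has color $1$ if the level is odd and $2$ otherwise. Each graph has at most $(2^d+12)M$ states. We pad the graphs to the desired sizes $N_\I,N_\O$ with isolated states of color $1$, and add a self-loop at every state.

The winning condition is~\eqref{eq:three}, where $a_l$ and $g_l$ hold at the states of color $l$. Thus all states are recurrent, all SCCs are singletons, and $\Acc$ is equality of colors. For $b\in\mathbb F_2$, let $\mathcal H_b$ be the game with
\[
\theta_\I=\{v_0\},\qquad\theta_\O=\{(v_0,\alpha):|\alpha|=b\}.
\]

\begin{lemma}\label{lem:differ}
$\mathcal H_0$ is realizable and $\mathcal H_1$ is not.
\end{lemma}
\begin{proof}
In $\mathcal H_0$ the system answers a node $v$ by $(v,0)$ and a word by the same word. These moves are legal and preserve colors, so it wins.

For $\mathcal H_1$, we first show that if $v$ is a node and $K(v,q)$ holds, then $q$ lies over a node $w\preceq v$. Since $K\subseteq\Gamma(K)$, we can match the successive suffixes of $\nm(v)$ by states $q\preceq q_1\preceq\dots\preceq q_\lambda$ whose colors spell $\nm(v)$. The state $q_1$ has color $3$, so it is a word. Consecutive colors differ, so each $q_{j+1}$ is a proper suffix of $q_j$. As words have at most $\lambda$ letters, $q_1=\nm(v)$. Now $q$ has the color of $v$, so $q\ne q_1$. Every other state that reaches $\nm(v)$ lies over a node $w\preceq v$, as required.

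Next we show, by induction on the level of $v$, that $K(v,(v,\alpha))$ implies $|\alpha|=0$. At level $0$ the sum is empty. Otherwise let $u\in\ch(v)$. There is $q\succeq(v,\alpha)$ with $K(u,q)$, and by the previous paragraph $q=(w,\beta)$ with $v\preceq w\preceq u$. So $w\in\{v,u\}$, and the colors force $w=u$. Since the levels are adjacent, there is an edge from $(v,\alpha)$ to $(u,\beta)$. By induction $\alpha(u)=|\beta|=0$. This holds for every child $u$, so $|\alpha|=0$.

Finally, suppose that the system wins from $(v_0,(v_0,\alpha))$. By Lemma~\ref{lem:env} this pair is in $\Gamma(K)$, so $K(v_0,q)$ holds for some $q\succeq(v_0,\alpha)$. Then $q$ lies over $v_0$, so $q=(v_0,\alpha)$, and $|\alpha|=0$.\qed
\end{proof}

\begin{lemma}\label{lem:equiv}
$\mathcal H_0$ and $\mathcal H_1$ are $(L-1)$-equivalent.
\end{lemma}
\begin{proof}
For a tuple $\bar o$ of output states, let $P(\bar o)$ consist of $v_0$ and the nodes over which entries of $\bar o$ lie. A \emph{$t$-twist for $\bar o$} is a map $\sigma$ from nodes to $\mathbb F_2$ such that
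\begin{itemize}
\item $\sigma(v_0)=1$;
\item $\sigma$ sums to $0$ on $B(v)$ for every $v\in P(\bar o)$;
\item $\sigma$ vanishes at all levels below $t$.
\end{itemize}
Let $\pi_\sigma$ send $(v,\alpha)$ to $(v,\alpha+\sigma|_{\ch(v)})$ and fix all other output states. It permutes the states over each node $v$. For $v\in P(\bar o)$, it adds $\sigma(v)$ to $|\alpha|$.

We claim that for every $c$-formula $\psi$ of rank at most $t$, all values $\bar\imath,\bar o$ of its free variables, and every $t$-twist $\sigma$ for $\bar o$,
\[
\mathcal H_0\models\psi(\bar\imath,\bar o)\iff\mathcal H_1\models\psi(\bar\imath,\pi_\sigma\bar o).
\]
The proof is by induction on $\psi$. The input sides of the games are identical. The map $\pi_\sigma$ preserves equality, colors, self-loops and edges into words, and it takes the initial output states of $\mathcal H_0$ onto those of $\mathcal H_1$. For entries $(v,\alpha)$ and $(u,\beta)$ of $\bar o$ with $u\in\ch(v)$, it adds $\sigma(u)$ to both $\alpha(u)$ and $|\beta|$. This settles atomic formulas. Connectives and quantifiers over inputs are immediate, since a $t$-twist is also a $(t-1)$-twist and is a twist for every subtuple.

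Let $\psi=\exists o\,\psi'$. Then $t\ge1$ and $\bar o$ has at most $c-1$ entries, so $|P(\bar o)|\le c$. A witness that lies over no node is transferred using $\sigma$ itself. Suppose that a witness, in either game, lies over $v$.

If $\sigma$ sums to $0$ on $B(v)$, put $\sigma'=\sigma$. Otherwise $v\notin P(\bar o)$, and $\sigma$ is nonzero somewhere on $B(v)$, so $v$ has level at least $t\ge 1$. Hence $|B(v)|=d+1>c$, and by~\eqref{eq:lines} some $w\in B(v)$ lies in no $B(u)$ with $u\in P(\bar o)$. Obtain $\sigma'$ by flipping $\sigma$ at $w$, whose level is at least $t-1$.

In both cases $\pi_{\sigma'}\bar o=\pi_\sigma\bar o$, and $\sigma'$ is a $(t-1)$-twist for $\bar o$ extended by any state over $v$. Since $\pi_{\sigma'}$ permutes those states, the induction hypothesis transfers the witness to the other game. This proves the claim.

The map that equals $1$ exactly at $v_0$ and at one of its children is an $(L-1)$-twist for the empty tuple, and the lemma follows.\qed
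\end{proof}

\subsection{Matching the Upper Bounds}

\begin{theorem}\label{thm:lower}
Fix $c$. For all values of $k$, $|\varphi|\ge 2k$, $N_\I$ and $N_\O$, every $c$-relational algorithm for realizability of Separated GR($k$) games needs $\Omega(|\varphi|+\log N)$ operations in the worst case. If $k\ge3$, it needs
\[
\Omega\bigl(|\varphi|+\log N+\min(N_\I,N_\O)\bigr)
\]
operations, which is $\Omega(|\varphi|+\sqrt N)$ when $N_\I=N_\O$. The constants depend only on $c$.
\end{theorem}
\begin{proof}
It suffices to prove each term separately. Repeating implications or guarantees raises $k$ and $|\varphi|$ without affecting realizability or equivalence.

\emph{The term $|\varphi|$.} Let all states be initial, give each implication one assumption, and let all assumptions and guarantees be $\mathit{true}$. This game is realizable, and changing any one guarantee to $\mathit{false}$ makes it unrealizable. So each of the at least $|\varphi|/2$ guarantees must be an argument of some operation, and an operation has at most two arguments.

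\emph{The term $\log N$.} We use $\GF(a)\rightarrow\GF(g)$. Suppose $N_\O\ge N_\I$, and let $n=N_\O/2\ge\sqrt N/2$. Let $G_\I$ consist of self-loops, with $\theta_\I=a=\mathit{true}$. Mark two output states, one as the only initial state and one as the only $g$-state. In the first game they are antipodal on a directed cycle of length $2n$. In the second they lie on two different directed cycles of length $n$. Only the first game is realizable.

By Hanf's locality theorem~\cite[Chapter~4]{Libkin}, two finite relational structures satisfy the same sentences of rank $t$ if some bijection between them preserves the isomorphism type of the radius-$3^t$ neighborhood of every element. If $n>2\cdot3^t+1$, each such neighborhood of an output state is a directed path with at most one marked state, and each type occurs equally often in the two games. So they are $\Omega(\log N)$-equivalent, and Lemma~\ref{lem:logic} applies. If $N_\I>N_\O$, put the cycles in $G_\I$, mark an $a$-state in place of the $g$-state, and take $g=\mathit{false}$. Then only the second game is realizable.

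\emph{The term $\min(N_\I,N_\O)$.} Let $d$ be the least prime with $d\ge c$, and take the largest $L$ with $(2^d+12)d^2(L+1)\le\min(N_\I,N_\O)$. If $L<1$, the term is bounded by a constant. Otherwise Lemmas~\ref{lem:logic}, \ref{lem:differ} and~\ref{lem:equiv} show that more than $(L-1)/(2c)$ operations are needed.\qed
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Amram et al.~\cite{ABF}. The games, the acceptance criterion for SCCs, the delay property and the idea of cycling through the guarantees with a counter all come from there. General weak games were recently revisited by De Giacomo et al.~\cite{DHHP}, whose best symbolic bound is also linear in the number of states. Algorithms for unrestricted GR($k$), Streett and Emerson--Lei games~\cite{PP,HJP} do not use separation, and their bounds have a factorial dependence on the size of the winning condition.

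Games in which each player builds a separate infinite word are classical in the study of Wadge reducibility. The relation $K$ is a simulation between labeled SCC orders. It is closely related to the preorder on labeled forests by which Selivanov classifies $\omega$-regular $k$-partitions~\cite{Sel}, and for which Podolskii and Selivanov give a quadratic explicit algorithm on labeled posets~\cite{PS}. The alternation ranks in the proof of Lemma~\ref{lem:two} are a form of Wagner's superchains~\cite{Wagner}. That theory also becomes much richer on passing from two colors to three. It does not consider symbolic operations.

Iterative squaring of BDDs goes back to early symbolic model checking~\cite{BCM}. Chatterjee et al.~\cite{CDHL} prove linear lower bounds for symbolic algorithms that access a graph only through predecessors and successors of vertex sets. That model does not allow the reachability relation to be stored, as is done both in~\cite{ABF} and here. Our lower bound follows instead the work on quantifier depth by Immerman~\cite{Imm}, Cai, F\"urer and Immerman~\cite{CFI}, Berkholz and Nordstr\"om~\cite{BN}, and Grohe, Lichter and Neuen~\cite{GLN}. The last of these obtains linear depth for any fixed number of variables from layered parity constraints. What we add is an embedding of such constraints, with constant-factor overhead, in a separated game with three implications.

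\section{Conclusion}\label{sec:concl}

Separated GR($k$) games can be solved, controller included, in $O(|\varphi|+\sqrt N)$ symbolic operations, and in $O(|\varphi|+\log N)$ operations when $k\le2$. For relational algorithms these bounds are tight. In that model synthesis costs no more than realizability, and the third implication raises the dependence on $N$ from logarithmic to polynomial.

Two questions remain. First, like the bounds in~\cite{ABF}, ours count operations and do not bound the sizes of the BDDs. Squaring can make BDDs large, and we have not evaluated the algorithm experimentally. Second, Theorem~\ref{thm:lower} does not cover algorithms that inspect individual state bits, for example to select a single state. We do not know whether such algorithms can improve the exponent $1/2$.

\appendix
\section{Proofs for Section~\ref{sec:alg}}\label{app:proofs}

\subsection{Proof for Lemma~\ref{lem:compare}}

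We treat both parts together. In (a), put $T=\mathit{true}$. In (b), add all self-loops to $E$, which does not change distances, and put $E'=E$. The parameter $z$ is a free variable of every BDD below, and we omit it.

Let $S(x)$ be the set of all $n$ such that some $E$-path from $x$ with exactly $n$ edges ends in $T$. Define $S'(y)$ in the same way from $E'$. In (a) we have $S(x)=\{n:n\le\len_E(x)\}$, and in (b) we have $S(x)=\{n:n\ge\dist_{E,T}(x)\}$. In both cases the required relation is $S(x)\subseteq S'(y)$, and the sets $S'(y)$ are linearly ordered by inclusion.

Let $E_j$ and $E'_j$ relate the endpoints of paths with exactly $2^j$ edges. Each is obtained from its predecessor in $O(1)$ operations. Define
\begin{align*}
C_0(x,y)&:=T(x)\rightarrow T(y),\\
C_{j+1}(x,y)&:=C_j(x,y)\wedge\forall x'\bigl(E_j(x,x')\rightarrow\exists y'\,(E'_j(y,y')\wedge C_j(x',y'))\bigr).
\end{align*}
We claim that $C_j(x,y)$ holds exactly when $S(x)\cap[0,2^j)\subseteq S'(y)$. This is clear for $j=0$. For the induction step, let $X=E_j(x,\cdot)$ and $Y=E'_j(y,\cdot)$. For $n\ge0$,
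\[
2^j+n\in S(x)\iff n\in\bigcup_{x'\in X}S(x'),
\]
and likewise for $S'(y)$ and $Y$. If $Y\ne\emptyset$, then $\bigcup_{y'\in Y}S'(y')$ equals one of the sets $S'(y')$. So the second conjunct of $C_{j+1}$ is equivalent to $S(x)\cap[2^j,2^{j+1})\subseteq S'(y)$. If $Y=\emptyset$, we are in case (a), where every $S(x')$ contains $0$, and both statements say that $X=\emptyset$. This proves the claim.

All finite values of $\len$ and $\dist$ are below $N$, so $C_j$ is the required relation once $2^j>N$. Each step takes $O(1)$ operations. The inner quantification involves only $x',y,y'$ and the outer one only $x,x',y$, so three copies suffice.\qed

\subsection{Proof for Lemma~\ref{lem:two}}

We may assume $k=2$, by repeating the implication if necessary. It suffices to compute $W$. Indeed, $W\subseteq\Gamma(K)$ by Lemmas~\ref{lem:env} and~\ref{lem:sys}, and $\Wait\subseteq W$. Hence $\Wait(i,q)=\Rec(q)\wedge W(i,q)$, and $K$ and $W_0$ follow in $O(1)$ operations.

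Call a state of either graph \emph{full} if it reaches a recurrent state of type $\{1,2\}$. If $o$ is full, the system wins from every $(i,o)$ by going to such a state and touring its SCC, by Lemma~\ref{lem:acc}(a). If $i$ is full and $o$ is not, the environment wins in the same way, by Lemma~\ref{lem:acc}(b). Successors of states that are not full are not full. We therefore delete all full states for the rest of the proof, which leaves only the types $\emptyset$, $\{1\}$ and $\{2\}$.

\paragraph{Ranks.}
For a state $x$ of either graph and $l\in\{1,2\}$, let $r_l(x)$ be the largest $n\ge0$ for which there are recurrent states $x_1,\dots,x_n$ with $x\preceq x_1\preceq\dots\preceq x_n$ whose types alternate between $\{1\}$ and $\{2\}$, beginning with $\{l\}$. It is finite because types are constant on SCCs. Order the pairs $r(x)=(r_1(x),r_2(x))$ coordinatewise, and let $<$ mean $\le$ and $\neq$. We use three facts.
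\begin{enumerate}
\item[(F1)] If $x\preceq y$, then $r(y)\le r(x)$.
\item[(F2)] If $x$ has type $\{l\}$, then $r_{3-l}(x)=r_l(x)-1$. The two inequalities follow by prepending $x$ to a chain and by deleting the first state of a chain.
\item[(F3)] If $r_l(x)=n\ge1$, then $x$ reaches a state $y$ of type $\{l\}$ with $r_l(y)=n$ and $r_{3-l}(y)=n-1$. Take the first state of a longest chain.
\end{enumerate}
Let $s(x)\in\mathbb N\cup\{\infty\}$ be the supremum of the numbers of edges of paths from $x$ on which $r$ is constant. We prove that
\begin{equation}\label{eq:lex}
W(i,o)\iff r(i)<r(o)\ \text{ or }\ \bigl(r(i)=r(o)\text{ and }s(i)\le s(o)\bigr).
\end{equation}

\paragraph{Step 1: if $r(i)\not\le r(o)$, the environment wins.}
Suppose that $\Gamma(K)(i,o)$ holds. Since $K\subseteq\Gamma(K)$, every alternating chain from $i$ is matched, state by state and within $K$, by a chain from $o$. As the type $\{1,2\}$ does not occur, the matching states have the same types. So $r(i)\le r(o)$. The claim follows from Lemma~\ref{lem:env}.

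\paragraph{Step 2: if $q$ is recurrent and $r(i)\le r(q)$, then $\Wait(i,q)$ holds.}
Let $Z=\{(p,q')\in\Acc:r(p)\le r(q')\}$. We first show that the hypothesis implies $\Gamma(Z)(i,q)$. Let $p\succeq i$ be recurrent, so that $r(p)\le r(q)$. If $p$ has type $\emptyset$, then $Z(p,q)$ holds. If $p$ has type $\{l\}$, then $1\le r_l(p)\le r_l(q)$, and (F2) and (F3) give $q'\succeq q$ with $Z(p,q')$.

Applying this to the pairs of $Z$ gives $Z\subseteq\Acc\wedge\Gamma(Z)$. By induction $Z\subseteq K_t$ for all $t$. Hence $\Gamma(Z)\subseteq\Gamma(K)$, which proves the claim.

\paragraph{Step 3: if $r(i)<r(o)$, then $W_0(i,o)$ holds.}
Since $r_1(i)+r_2(i)<r_1(o)+r_2(o)$, there is $l$ with $r_{3-l}(i)<r_l(o)$. By (F3), $o$ reaches a recurrent $q$ with $r(i)\le r(q)$, and Step~2 applies.

\paragraph{Step 4: the case $r(i)=r(o)$.}
If $s(o)=\infty$, some path from $o$ with constant $r$ contains a cycle. So $o$ reaches a recurrent $q$ with $r(q)=r(o)$, and the system wins by Step~2.

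If $s(i)\le s(o)<\infty$, the system follows a path of $s(o)$ edges with constant $r$, ending at $o^*$. The environment's next move, to some $i'$, is its $(s(o)+1)$th. Hence $r(i')<r(i)=r(o^*)$, and Step~3 gives $W_0(i',o^*)$. By Lemma~\ref{lem:W0}(c), the system has a reply leading into $W_0$, so it wins.

If $s(i)>s(o)$, the environment keeps $r$ constant for $s(o)+1$ rounds. The resulting pair $(i',o')$ has $r(o')<r(i')$, and the environment wins by Step~1. This completes the proof of~\eqref{eq:lex}.

\paragraph{Symbolic computation.}
Reachability, types and the full states take $O(|\varphi|+\log N)$ operations. In each graph, let $A(x,y)$ say that $x\preceq y$ and that the types of $x$ and $y$ are the two different singletons. For $x$ of type $\{l\}$ we have $r_l(x)=1+\len_A(x)$. Hence, for $x$ and $y$ in the same graph or in different graphs, $r_l(x)\le r_l(y)$ holds exactly when for every $x'\succeq x$ of type $\{l\}$ there is $y'\succeq y$ of type $\{l\}$ with $\len_A(x')\le\len_A(y')$.

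A constant number of applications of Lemma~\ref{lem:compare}(a) therefore gives all comparisons of $r$, and with them the edges of each graph along which $r$ is constant. One more application, to these two edge relations, gives the relation $s(i)\le s(o)$. Now~\eqref{eq:lex}, together with the cases involving full states, yields $W$ in $O(1)$ further operations.\qed

\end{document}
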